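\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\D}{{\rm D}}
\newcommand{\DD}{{\rm D}^2}
\newcommand{\umax}{u_{\rm max}}
\newcommand{\umin}{u_{\rm min}}
\newcommand{\mmax}{m_{\rm max}}
\newcommand{\MAX}{{\rm MAX}(u)}
\newcommand{\MIN}{{\rm MIN}(u)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[On the positive mass statement for static metrics]
{On the positive mass statement for static metrics:\\ a proof via Hopf's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borghini and Mazzieri that characterises the de Sitter solution as the only compact static vacuum metric having a region of zero virtual mass. One application of Hopf's Lemma, at a maximum point of the static potential, replaces the monotonicity formula, the {\L}ojasiewicz inequality and the structure theory of analytic sets. The same argument proves their uniqueness theorem for the Anti de Sitter solution.
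\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and some preliminaries.}
We are concerned with compact static vacuum solutions of the Einstein equations with cosmological constant $\Lambda>0$, scaled so that $\Lambda=n(n-1)/2$. Such a solution consists of a smooth compact connected Riemannian manifold $(M,g)$ of dimension $n\geq 3$, with non-empty smooth boundary, and of a {\em static potential} $u\in C^\infty(M)$ satisfying
\begin{equation}
\label{eq:dS}
\begin{dcases}
u\,\Ric=\DD u+n\,u\,g & \text{in } M,\\
\Delta u=-n\,u & \text{in } M,\\
u>0 & \text{in } M\setminus\pa M,\\
u=0 & \text{on } \pa M.
\end{dcases}
\end{equation}
Here $\D$ is the Levi-Civita connection of $g$. We follow the notation of~\cite{BM1} and write
\[
\umax=\max_M u\,,\qquad \MAX=\{p\in M : u(p)=\umax\}\,.
\]
The first equation gives $\DD u=0$ on $\pa M$. Hence $|\D u|$ is constant on each connected component $\Sigma$ of $\pa M$. These components are the {\em horizons}, and the number
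\[
\kappa(\Sigma)\,=\,\frac{|\D u|_{|_\Sigma}}{\umax}
\]
is the {\em surface gravity} of $\Sigma$. It does not change when $u$ is multiplied by a positive constant.

A {\em region} is a connected component $N$ of $M\setminus\MAX$, and we set $\pa N=N\cap\pa M$, which is a union of horizons. A region is open in $M$ and closed in $M\setminus\MAX$. Since $M$ is connected and $N\neq M$, it follows that
\begin{equation}
\label{eq:frontier}
\emptyset\,\neq\,\overline N\setminus N\,\subset\,\MAX\,\subset\, M\setminus\pa M\,.
\end{equation}
This is all the information about $\MAX$ that we need at the outset.

\subsection{Model solutions.}
\label{sub:models}
The {\em de Sitter solution} is the unit round hemisphere, with the height function as potential. If $t$ is the distance from the pole, it reads
\begin{equation}
\label{eq:modelD}
g=dt\otimes dt+\sin^2(t)\,g_{\Sph^{n-1}}\,,\qquad u=\cos t\,,\qquad 0\leq t\leq \pi/2\,.
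\end{equation}
It has one region and one horizon, with surface gravity $1$. In the coordinate $r=\sin t$, it is the case $m=0$ of
\begin{equation}
\label{eq:modelSD}
g=\frac{dr\otimes dr}{u^2}+r^2g_{\Sph^{n-1}}\,,\qquad u^2=1-r^2-2m\,r^{2-n}\,.
\end{equation}
For $0<m<\mmax=\sqrt{(n-2)^{n-2}/n^n}$, the expression for $u^2$ has two positive zeros $r_-(m)<r_+(m)$. Between them, \eqref{eq:modelSD} defines the {\em Schwarzschild--de Sitter solution} of mass $m$. Let $k_\pm(m)$ be the surface gravity of the horizon $\{r=r_\pm(m)\}$, and set $k_+(0)=1$ and $k_-(\mmax)=\sqrt n$. Then
\begin{equation}
\label{eq:kpm}
k_+:[0,\mmax)\longrightarrow[1,\sqrt n)\,,\qquad k_-:(0,\mmax]\longrightarrow[\sqrt n,+\infty)
\end{equation}
are bijections. This calculus fact is needed only to define the virtual mass, and we check it in Appendix~\ref{app}. The models are far from being the only solutions to~\eqref{eq:dS}: see~\cite{McC} for examples with any number of black holes.

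\section{The main results}

\subsection{Uniqueness of the de Sitter solution.}
Our purpose is to give a new proof of the main theorem of Borghini and Mazzieri~\cite[Theorem~2.2]{BM1}.

\begin{theorem}
\label{thm:main}
Let $(M,g,u)$ solve~\eqref{eq:dS} and let $N$ be any region. Then $\pa N\neq\emptyset$ and
\[
\kappa(N)\,:=\,\max_{\Sigma\in\pi_0(\pa N)}\kappa(\Sigma)\,\geq\,1\,.
\]
If $\kappa(N)=1$, then $(M,g,u/\umax)$ is isometric to the de Sitter solution~\eqref{eq:modelD}.
\end{theorem}

\noindent
Since $\pa N\subset\pa M$, this contains the global statement~\cite[Theorem~2.1]{BM1}, where the maximum is taken over all the horizons of $M$.

\subsection{The virtual mass.}
In~\cite{BM1}, a region is assigned the mass of the model solution that has a horizon with the same surface gravity.

\begin{definition}
The {\em virtual mass} $\mu(N,g,u)$ of a region $N$ is $k_+^{-1}(\kappa(N))$ if $\kappa(N)<\sqrt n$, and $k_-^{-1}(\kappa(N))$ if $\kappa(N)\geq\sqrt n$.
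\end{definition}

\noindent
By~\eqref{eq:kpm}, the definition makes sense exactly when $\kappa(N)\geq1$, and it gives zero exactly when $\kappa(N)=1$. Thus Theorem~\ref{thm:main} is equivalent to the following result, which is~\cite[Theorem~2.3]{BM1}.

\begin{theorem}[Positive Mass Statement]
Every region of a solution to~\eqref{eq:dS} has a well defined, nonnegative virtual mass. If one region has zero virtual mass, then $(M,g,u/\umax)$ is isometric to the de Sitter solution.
\end{theorem}

\subsection{Comparison with earlier proofs.}
The starting point, here as in~\cite{BM1}, is Shen's Identity~\cite{Shen}, which makes $P=|\D u|^2+u^2$ a subsolution of an elliptic equation. If $|\D u|\leq\umax$ on the whole of $\pa M$, then $P$ attains its maximum at the interior points of $\MAX$, and the Strong Maximum Principle applies. The difficulty in Theorem~\ref{thm:main} is that $\MAX$ lies outside $N$, and may separate $N$ from a region on which nothing is assumed.

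Borghini and Mazzieri exclude this by showing that $\overline N\cap\MAX$ has zero $(n-1)$-dimensional measure. They prove that a weighted integral of $|\D u|$ over the level sets of $u$ is monotone, and that it would otherwise diverge. This uses the analyticity of $u$, the {\L}ojasiewicz inequality, the stratification of analytic sets and a lower bound for the area of the level sets. The monotonicity method has since been carried over to Serrin-type problems in~\cite[Section~2]{ABM} and~\cite[Section~5]{AFM}, and the regularity of $\MAX$ has been studied further in~\cite{BCM}.

Our proof rests instead on the observation that {\em $\D P$ vanishes wherever $\D u$ does}. However irregular $\MAX$ may be, some ball contained in $N$ touches it. At the point of contact $P$ has zero gradient, which contradicts Hopf's Lemma unless $P$ is constant on $N$. No integration and no analyticity are involved, and the global case needs no separate treatment.

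The tools are classical. The function $P$ is of the kind introduced by Weinberger~\cite{Wei}. It is standard to combine such functions with Hopf's Lemma on the boundary of the domain, see~\cite{Sperb} or~\cite[Section~5]{MP}. The touching ball comes from Hopf's proof of the Strong Maximum Principle. Our contribution is to use it along $\MAX$, which to our knowledge has not been done for this problem.

\section{The corresponding result for negative cosmological constant}

Let now $(M,g)$ be connected, noncompact and without boundary, and let $u\in C^\infty(M)$ satisfy
\begin{equation}
\label{eq:AdS}
\begin{dcases}
u\,\Ric=\DD u-n\,u\,g & \text{in } M,\\
\Delta u=n\,u & \text{in } M,\\
u>0 & \text{in } M,\\
u(x)\to+\infty & \text{as } x\to\infty.
\end{dcases}
\end{equation}
The last condition means that the sets $\{u\leq c\}$ are compact. In particular, $u$ attains its minimum $\umin>0$ on a compact set $\MIN$. The model is the {\em Anti de Sitter solution}
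\begin{equation}
\label{eq:modelA}
g=dt\otimes dt+\sinh^2(t)\,g_{\Sph^{n-1}}\,,\qquad u=\cosh t\,,\qquad t\geq0\,.
\end{equation}
Our argument also proves~\cite[Theorem~3.2]{BM1}.

\begin{theorem}
\label{thm:mainA}
Let $(M,g,u)$ solve~\eqref{eq:AdS} and let $N$ be a connected component of $M\setminus\MIN$. Then $\overline N$ is noncompact and
\[
\liminf_{x\in N,\ x\to\infty}\big(u^2-\umin^2-|\D u|^2\big)(x)\,\leq\,0\,.
\]
In case of equality, $(M,g,u/\umin)$ is isometric to the Anti de Sitter solution~\eqref{eq:modelA}.
\end{theorem}

\section{Shen's Identity and two classical facts}

\subsection{The Bochner computation.}
Set $\sigma=1$ for problem~\eqref{eq:dS} and $\sigma=-1$ for problem~\eqref{eq:AdS}, and define
\[
P=|\D u|^2+\sigma u^2\,,\qquad E=\DD u+\sigma u\,g\,.
\]

\begin{proposition}[Shen's Identity~\cite{Shen}, see also~\cite{Amb}]
On $M\setminus\pa M$ we have
\begin{align}
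\label{eq:gradP}
\D P\,&=\,2\,E(\D u,\cdot)\,,\\
\label{eq:shen}
\Delta P-\frac1u\langle\D u\,|\,\D P\rangle\,&=\,2\,|E|^2\,.
\end{align}
\end{proposition}

\begin{proof}
Differentiating $P$ gives~\eqref{eq:gradP}. Since $\Delta u=-\sigma nu$, we have $|E|^2=|\DD u|^2-nu^2$. The Bochner formula and the equation $\Ric=u^{-1}\DD u+\sigma n\,g$ now give
\begin{align*}
\tfrac12\Delta P\,&=\,|\DD u|^2+\langle\D\Delta u\,|\,\D u\rangle+\Ric(\D u,\D u)+\sigma|\D u|^2+\sigma u\,\Delta u\\
&=\,|\DD u|^2-nu^2+u^{-1}\DD u(\D u,\D u)+\sigma|\D u|^2\\
&=\,|E|^2+u^{-1}E(\D u,\D u)\,.
\end{align*}
By~\eqref{eq:gradP}, this is~\eqref{eq:shen}.
\end{proof}

\subsection{Hopf's principles.}
We use the following two textbook facts~\cite[Theorem~3.5 and Lemma~3.4]{GT}. Let $X$ be a smooth vector field on a Riemannian manifold without boundary, and let $f$ be a $C^2$ function with $\Delta f+\langle X\,|\,\D f\rangle\geq0$.
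\begin{itemize}
\item[(H1)] {\em Strong Maximum Principle.} If the restriction of $f$ to a connected open set attains its maximum, then it is constant.
\smallskip
\item[(H2)] {\em Hopf's Lemma.} Let $B$ be an open Euclidean ball in a coordinate chart, with compact closure in the chart. If $p\in\pa B$ and $f<f(p)$ in $B$, then $\D f(p)\neq0$.
\end{itemize}
By~\eqref{eq:shen}, both apply to $f=P$ on $M\setminus\pa M$, with $X=-\D u/u$.

\subsection{Obata's equation.}
The next lemma is a form of Obata's Theorem~\cite{Oba}. See~\cite{Rei} for manifolds with boundary and~\cite[Lemma~3.3]{Qing} for the hyperbolic case. We include the usual proof.

\begin{lemma}
\label{lem:obata}
Let $(M,g,u)$ solve~\eqref{eq:dS} with $\umax=1$, or~\eqref{eq:AdS} with $\umin=1$. If $E\equiv0$ on $M$, then $(M,g,u)$ is isometric to~\eqref{eq:modelD} or to~\eqref{eq:modelA}, respectively.
\end{lemma}

\begin{proof}
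Let $\sigma=1$ and pick $p\in\MAX$. Integrating $\DD u=-ug$ along a unit speed geodesic $\gamma$ starting at $p$, we find
\begin{equation}
\label{eq:geod}
u(\gamma(t))=\cos t\,,\qquad \D u(\gamma(t))=-\sin(t)\,\dot\gamma(t)\,.
\end{equation}
As $M$ is compact and $\pa M=\{u=0\}$, the geodesic exists on $[0,\pi/2]$ and meets $\pa M$ exactly at $t=\pi/2$. By~\eqref{eq:geod}, for $t>0$ the point $\gamma(t)$ determines both $t$ and $\dot\gamma(t)$. Hence $\exp_p$ is injective on the closed ball of radius $\pi/2$.

Now vary the initial direction of $\gamma$, and let $J$ be the resulting Jacobi field. Differentiating the second identity in~\eqref{eq:geod} gives $\cos(t)\,J=\sin(t)\,\D_tJ$. So $J/\sin t$ is parallel, and $|J(t)|=\sin(t)\,|\D_tJ(0)|$. Together with the Gauss Lemma, this shows that $\exp_p^*g$ is the metric in~\eqref{eq:modelD}. Thus $\exp_p$ embeds the closed hemisphere isometrically in $M$. The image of the open hemisphere is open and closed in the connected set $M\setminus\pa M$, so the embedding is onto.

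If $\sigma=-1$, pick $p\in\MIN$. Then $u(\gamma(t))=\cosh t$ and $\D u(\gamma(t))=\sinh(t)\,\dot\gamma(t)$. The geodesics exist for all times because the sublevel sets of $u$ are compact, so $\exp_p$ is onto by the Hopf--Rinow Theorem. As above, it is injective and pulls $g$ back to the metric in~\eqref{eq:modelA}.
\end{proof}

\section{The lower bound for the surface gravity of a region}

We prove Theorem~\ref{thm:main} in the following form.

\begin{theorem}
\label{thm:rigid}
Let $(M,g,u)$ solve~\eqref{eq:dS} and let $N$ be a region such that $|\D u|\leq\umax$ at every point of $\pa N$. Then $(M,g,u/\umax)$ is isometric to the de Sitter solution.
\end{theorem}

\noindent
The hypothesis holds when $\pa N=\emptyset$ and when $\kappa(N)\leq1$, whereas the conclusion forces $\pa N=\pa M\neq\emptyset$ and $\kappa(N)=1$. Therefore Theorem~\ref{thm:main} follows.

\begin{proof}
Normalize $u$ so that $\umax=1$. Then $P\leq1$ on $\pa N$. Since $\D u=0$ on $\MAX$, formula~\eqref{eq:gradP} gives
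\begin{equation}
\label{eq:key}
P=1\quad\text{and}\quad\D P=0\qquad\text{on }\MAX\,.
\end{equation}
Let $\Omega=N\setminus\pa M$. Being the interior of the connected manifold $N$, this set is connected and dense in $N$.

\smallskip
\noindent{\em Step 1: $P$ is constant on $\Omega$.}
Suppose not. By (H1), the maximum of $P$ over the compact set $\overline N$ is not attained in $\Omega$. On $\overline N\setminus\Omega\subset\pa N\cup\MAX$ we have $P\leq1$. Hence
\[
P<1\qquad\text{in }\Omega\,.
\]
Take a point of $\overline N\cap\MAX$, which exists by~\eqref{eq:frontier}, and identify a neighborhood of it in $M\setminus\pa M$ with $\R^n$ by means of a chart. Choose $q\in N$ in this chart. Let $p$ be a point of the non-empty closed set $\MAX\cap\R^n$ nearest to $q$ in the Euclidean distance. The open ball $B$ with center $q$ and radius $|p-q|$ is connected, contains $q$ and misses $\MAX$. So $B\subset\Omega$, and $P<1=P(p)$ in $B$. By (H2) we get $\D P(p)\neq0$, which contradicts~\eqref{eq:key}.

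\smallskip
\noindent{\em Step 2: $\overline N=M$.}
By Step~1 and~\eqref{eq:shen}, $E$ vanishes on $\Omega$, hence on $\overline N$. At a point $p\in\overline N\setminus N$ we thus have $\DD u=-g$, so $p$ is an isolated point of $\MAX$. A small punctured ball around $p$ is connected, misses $\MAX$ and meets $N$, so it lies in $N$. This shows that $\overline N$ is open, and therefore $\overline N=M$.

\smallskip
We have proved that $E\equiv0$ on $M$, and Lemma~\ref{lem:obata} concludes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm:rigid} still holds if the first equation in~\eqref{eq:dS} is weakened to the inequality $u\,\Ric\geq\DD u+n\,u\,g$, a setting in which analyticity is not available. Indeed, \eqref{eq:shen} then holds with $\geq$ in place of $=$, and the rest of the proof is unchanged.
\end{remark}

\section{Uniqueness of the Anti de Sitter solution}

\begin{proof}[Proof of Theorem~\ref{thm:mainA}]
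Normalize $u$ so that $\umin=1$, and recall that now $P=|\D u|^2-u^2$. Assume that $\overline N$ is compact or that the lower limit in the statement is nonnegative. In both cases:
\begin{equation}
\label{eq:infinity}
\text{for every $c>-1$, the set $\overline N\cap\{P\geq c\}$ is compact.}
\end{equation}
It is enough to deduce that the solution is~\eqref{eq:modelA}, for which $\overline N=M$ and $u^2-1-|\D u|^2\equiv0$.

As in~\eqref{eq:frontier} and~\eqref{eq:key}, we have $\emptyset\neq\overline N\setminus N\subset\MIN$, with $P=-1$ and $\D P=0$ on $\MIN$. Suppose that $P$ is not constant on $N$. If $P>-1$ somewhere in $N$, then by~\eqref{eq:infinity} the function $P$ attains its maximum over $\overline N$ at a point of $N$, against (H1). So $P\leq-1$ in $N$, and in fact $P<-1$ in $N$, again by (H1). The construction in Step~1 above gives a coordinate ball $B\subset N$ with a point $p\in\pa B\cap\MIN$. Then (H2) yields $\D P(p)\neq0$, a contradiction.

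Hence $P$ is constant on $N$, and $E=0$ on $\overline N$ by~\eqref{eq:shen}. At the points of $\overline N\setminus N$ we have $\DD u=g$, so they are isolated in $\MIN$. As in Step~2, it follows that $\overline N=M$, and Lemma~\ref{lem:obata} applies.
\end{proof}

\appendix

\section{Surface gravity of the model solutions}
\label{app}

We verify that the maps in~\eqref{eq:kpm} are bijections. The radius $r$ of a horizon of~\eqref{eq:modelSD} satisfies $2m=r^{n-2}(1-r^2)$. The right hand side increases from $0$ to $2\mmax$ on $[0,r_*]$ and decreases back to $0$ on $[r_*,1]$, where $r_*^2=(n-2)/n$. Set
\[
y\,=\,(n-2)\,m\,r^{-n}\,=\,\tfrac{n-2}{2}\,(r^{-2}-1)\,.
\]
As $m$ goes from $0$ to $\mmax$, the number $y$ increases from $0$ to $1$ if $r=r_+(m)$, and decreases from $+\infty$ to $1$ if $r=r_-(m)$.

On the horizon, $|\D u|=\frac12|\pa_r(u^2)|=r\,|1-y|$. The maximum of $u$ is attained at the radius $r_0=[(n-2)m]^{1/n}=r\,y^{1/n}$, so that
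\[
\umax^2\,=\,1-\tfrac{n}{n-2}\,r_0^2\,=\,r^2\,\Phi(y)\,,\qquad\text{where}\quad\Phi(y)=1+\tfrac{2}{n-2}\,y-\tfrac{n}{n-2}\,y^{2/n}\,.
\]
We have $\Phi(1)=\Phi'(1)=0$ and $\Phi''(y)=\frac2n\,y^{2/n-2}$. By Taylor's formula, the surface gravity $\kappa$ of the horizon satisfies
\[
\frac1{\kappa^2}\,=\,\frac{\Phi(y)}{(1-y)^2}\,=\,\frac2n\int_0^1(1-s)\,(1-s+sy)^{2/n-2}\,ds\,.
\]
The last expression is continuous and strictly decreasing for $y\geq0$. It equals $1$ at $y=0$ and $1/n$ at $y=1$, and it tends to $0$ as $y\to+\infty$. Hence $k_+$ and $k_-$ are strictly monotone, with the ranges stated in~\eqref{eq:kpm}.

\end{document}
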